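\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{A min--max theorem for graphs with a unique $f$-factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a degree sequence $f$, let $m(f)$ be the largest number of edges in a graph with exactly one $f$-factor. Following work of Hetyei, Hendry, Johann and Volkmann, Yang [arXiv:2611.00950] recently determined $m(f)$ for constant $f$. We remove the regularity hypothesis. For every degree sequence we prove an exact min--max formula for $m(f)$, in which the upper bound is certified by a half-integral weighting of the vertices, and we construct an extremal graph in polynomial time. We also extend Yang's theorem on the structure of extremal graphs to arbitrary degree sequences. Finally, for all admissible $n$ and $k$, we describe all graphs of order $n$ and maximum size with a unique $k$-factor.
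\end{abstract}

\section{Introduction}
All graphs are finite and simple. We write $d_G(v)$ and $N_G(v)$ for the degree and the neighborhood of $v$ in $G$. The numbers of edges of $G$ inside $X$ and between disjoint sets $X,Y$ are $e_G(X)$ and $e_G(X,Y)$. A vertex is \emph{universal} if it has no non-neighbor. A graph is a \emph{threshold graph} if its vertices split into a clique and an independent set so that the neighborhoods of the vertices of the independent set are totally ordered by inclusion. We put $[n]=\{1,\dots,n\}$ and $g(X)=\sum_{i\in X}g_i$.

Let $f=(f_1,\dots,f_n)$ be the degree sequence of some graph, with $f_1\ge\dots\ge f_n\ge1$. An \emph{$f$-factor} of a graph on $[n]$ is a spanning subgraph in which each vertex $i$ has degree $f_i$. Define
\[
 m(f)=\max\{|E(G)|: V(G)=[n]\text{ and $G$ has exactly one $f$-factor}\},
\]
and call the graphs attaining this maximum \emph{$f$-extremal}. Excluding zero entries loses nothing, since a vertex of prescribed degree $0$ can be joined to all the others without affecting the factors. When all entries equal $k$, we speak of $k$-factors and write $m(n,k)$.

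Hetyei (see \cite{Lovasz}) found $m(n,1)$ and Hendry \cite{Hendry} found $m(n,2)$. Johann \cite{Johann} settled the cases $k>n/2$ and $2k\mid n$. Volkmann \cite{Volkmann} settled the cases $n\le3k$ and $k=3$, and he gave a construction for all $n$ and $k$ which he conjectured to be optimal. Yang proved this conjecture.

\begin{theorem}[Yang, \cite{Yang}]\label{thm:yang}
Let $n>k\ge2$ with $nk$ even, and write $n=2kq+r$ with $0\le r<2k$. Then $m(n,k)=h(n,k)$, where
\[
 4h(n,k)=n^2+(k-1)n-\begin{cases} r(k+1-r),& r\le k,\\ (r-k-1)(2k-r),& r>k.\end{cases}
\]
\end{theorem}

Graphs with a unique $f$-factor for non-constant $f$ were studied by Jackson and Whitty \cite{JW}, by Hoffmann and Volkmann \cite{HV} and by Yang \cite{Yang}. Their results for such $f$ are structural and do not give the value of $m(f)$. In another direction, Lu and Yang \cite{LuYang} have just extended the case $k=1$ to graphs with a given number of perfect matchings.

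Our main result determines $m(f)$ for every $f$. For $g\in\mathbb R^n$ and $j\in[n]$, let
\begin{align*}
 \alpha_j(g)&=\sum_{i<j}\min\{1,\,g_i+g_j\}-f_jg_j,\\
 \beta_j(g)&=\min\{\max X-f_j+g(X): X\subseteq[j-1],\ |X|=f_j\},
\end{align*}
where a minimum over the empty set is $+\infty$, and let
\[
 L(g)=\sum_{j=1}^n\min\{\alpha_j(g),\beta_j(g)\}.
\]

\begin{theorem}\label{thm:size}
For every degree sequence $f_1\ge\dots\ge f_n\ge1$,
\[
 m(f)=\binom n2-\Bigl\lceil\,\max_{g\in(\frac12\mathbb Z)^n}L(g)\Bigr\rceil .
\]
Moreover, $m(f)$ and an $f$-extremal graph can be computed in time polynomial in $n$.
\end{theorem}

\noindent\textit{Remark.} This is a min--max formula rather than a closed expression. Every $g$ gives an upper bound on $m(f)$, and some $g$ gives the exact value. For constant $f$, an explicit staircase vector $g$ yields the upper bound in Theorem~\ref{thm:yang} in a few lines (Section~\ref{sec:class}). The ceiling cannot be omitted (Example~\ref{ex:ceiling}).

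\medskip
Yang \cite[Theorem~1.4]{Yang} also proved, confirming a second conjecture of Volkmann, that for $2\le k\le n-2$ the vertices of degree $k$ in an extremal graph are the $k$ factor neighbors of a universal vertex. This too holds for all degree sequences.

\begin{theorem}\label{thm:structure}
Let $f_n\le n-2$, and let $G$ be $f$-extremal with $f$-factor $F$. Then $G$ has a universal vertex $s$ with $f_s=f_n$ and $N_F(s)=\{v:d_G(v)=f_v\}$. In particular, exactly $f_n$ vertices satisfy $d_G(v)=f_v$.
\end{theorem}

For constant $f$ we determine the extremal graphs completely. To our knowledge they were known only in special cases, such as $k\le2$, $k>n/2$ and $2k\mid n$ \cite{Hendry,Johann,Lovasz}.

Let $n=2kq+r>k$ with $0\le r<2k$. Put $p=q$ if $r\le k$, and $p=q+1$ if $r>k$. Partition $n$ vertices into sets $A_1,\dots,A_p$ of size $k$ and possibly empty sets $B_1,\dots,B_{q+1}$. List these sets alternately as $B_1,A_1,B_2,A_2,\dots$, and let $Z$ be the last term. Thus $Z=B_{q+1}$ if $r\le k$, and $Z=A_{q+1}$ if $r>k$. Take a $k$-regular graph $F$ on these vertices such that
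\begin{enumerate}
\item[(F1)] each edge joins two consecutive terms of the list or lies inside $Z$;
\item[(F2)] for each $\ell\le p$, the sets $N_F(v)\cap A_\ell$ with $v\in B_\ell$ are totally ordered by inclusion;
\item[(F3)] if $r\le k$, then $F[Z]$ is a threshold graph.
\end{enumerate}
Add to $F$ all missing edges inside $B_1\cup\dots\cup B_{q+1}$, and all missing edges between $B_\ell$ and $A_{\ell'}$ for $\ell\le\ell'$. Let $\mathcal G(n,k)$ be the family of graphs so obtained.

\begin{theorem}\label{thm:class}
Let $n>k\ge1$ with $nk$ even. A graph of order $n$ has a unique $k$-factor and size $m(n,k)$ if and only if it belongs to $\mathcal G(n,k)$.
\end{theorem}

The proofs start from Yang's ordering of an extremal graph. It turns the problem into one resembling the minimization of total completion time in preemptive scheduling. The exchange in Lemma~\ref{lem:sorted} is a form of the classical shortest-job-first argument (cf.\ \cite{McNaughton}), and integrality results for such scheduling problems appear in \cite{Baptiste}. The pairing of odd cycles in Lemma~\ref{lem:round} goes back to Fulkerson, Hoffman and McAndrew \cite{FHM}; here we must also control its cost.

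\section{Some technical lemmas}
We use the following part of \cite[Corollary~2.5]{Yang}, which rests on the theorem of Jackson and Whitty \cite{JW}.

\begin{theorem}[Yang, \cite{Yang}]\label{thm:order}
Let $G$ be $f$-extremal with $f$-factor $F$. The vertices can be ordered so that, for each vertex $v$, either $v$ has no later neighbor in $F$, or every edge of $G$ from $v$ to a later vertex belongs to $F$.
\end{theorem}

A \emph{layout} is a pair $(F,T)$, where $F$ is a graph on $[n]$ in which each vertex $i$ has degree $f_i$, and $T=(u_1,\dots,u_t)$ is a sequence of distinct vertices meeting every edge of $F$. For $s\notin T$, let $X_s=\{i:u_is\in E(F)\}$, and call $x_s=\max X_s$ the \emph{height} of $s$.

The \emph{host} $H$ of the layout consists of all pairs inside $T$ and all pairs $u_is$ with $s\notin T$ and $i\le x_s$. Thus $F\subseteq H$. The edges of $H$ outside $F$ are \emph{holes}, and their number
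\begin{equation}\label{eq:cost}
 \binom t2+\sum_{s\notin T}x_s-\frac12\sum_{i=1}^nf_i
\end{equation}
is the \emph{cost} of the layout. Let $G(F,T)$ be the complete graph on $[n]$ with the holes removed. Let $\mu(f)$ be the least cost of a layout, and call a layout of this cost \emph{optimal}.

\begin{lemma}\label{lem:layout}
For every layout, $F$ is the only $f$-factor of $G(F,T)$. Every $f$-extremal graph equals $G(F,T)$ for an optimal layout with $|T|<n$. In particular, $m(f)=\binom n2-\mu(f)$.
\end{lemma}

\begin{proof}
Put $w(u_i)=t+1-i$, put $w(s)=x_s-t-\frac12$ for $s\notin T$, and give each pair $uv$ the weight $w(u)+w(v)$. The edges of $H$ have positive weight and all other pairs have negative weight. So $F$ is the only spanning subgraph of $G(F,T)$ of maximum weight. All $f$-factors have the same weight $\sum_vf_vw(v)$, and the first assertion follows.

Now let $G$ be $f$-extremal with $f$-factor $F$, and order it as in Theorem~\ref{thm:order}. Let $T$ list, in this order, the vertices with a later neighbor in $F$. Then $(F,T)$ is a layout, and the last vertex is not in $T$. A vertex outside $T$ comes after all its neighbors in $F$, so the earlier end of each hole lies in $T$. By Theorem~\ref{thm:order}, no hole is an edge of $G$. Hence $G\subseteq G(F,T)$. By the first assertion and the extremality of $G$, equality holds and the layout is optimal.
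\end{proof}

\begin{lemma}\label{lem:degrees}
Suppose that an optimal layout has $|T|=t$ and heights $x_{t+1}\ge\dots\ge x_n$. Then there is an optimal layout $(F',(1,\dots,t))$ in which each vertex $j>t$ has height $x_j$.
\end{lemma}

\begin{proof}
Let $(F,T)$ be the given layout and $H$ its host. List the vertices as $v_1,\dots,v_n$, starting with $T$ and continuing by non-increasing height. Then $N_H(v_j)\setminus\{v_i\}\subseteq N_H(v_i)$ for $i<j$.

Suppose that $i<j$ and $d=d_F(v_j)-d_F(v_i)>0$. At least $d$ vertices $u\ne v_i$ are adjacent in $F$ to $v_j$ but not to $v_i$. For $d$ of them, replace $uv_j$ by $uv_i$. This interchanges the degrees of $v_i$ and $v_j$ and stays inside $H$. Repeating the step, we obtain $F'\subseteq H$ with $d_{F'}(v_i)=f_i$ for all $i$. Rename $v_i$ as $i$. Then $(F',(1,\dots,t))$ is a layout in which each $j>t$ has height at most $x_j$. Equality holds by \eqref{eq:cost} and optimality.
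\end{proof}

\section{Proof of Theorem~\ref{thm:size}}
We relax layouts to a linear program, round its solution with a loss of at most $\frac12$, and then construct the vector $g$ from its dual. We use the standard fact that a vector in $[0,1]^x$ with integer sum $d$ is a convex combination of indicator vectors of $d$-subsets of $[x]$.

For a nonempty set $X$ of positive integers, put $c(X)=\max X-|X|$. Let $0\le t\le n$. A \emph{fractional $t$-layout} consists of numbers $y_{ij}=y_{ji}\in[0,1]$ for distinct $i,j\in[t]$ and, for each $j>t$, a random $f_j$-subset $X_j$ of $[t]$, such that
\begin{equation}\label{eq:degree}
 \sum_{j\in[t]\setminus\{i\}}y_{ij}+\sum_{j>t}\Prob(i\in X_j)=f_i\qquad(i\in[t]).
\end{equation}
Only the individual distributions of the $X_j$ matter. A \emph{value} of $X_j$ is a set taken with positive probability. The \emph{cost} is
\begin{equation}\label{eq:fcost}
 \sum_{i<j\le t}(1-y_{ij})+\sum_{j>t}\E\,c(X_j)
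 =\binom t2+\sum_{j>t}\E\max X_j-\frac12\sum_{i=1}^nf_i,
\end{equation}
where the equality follows by summing \eqref{eq:degree}. Let $\mu_t$ be the least cost, with $\mu_t=+\infty$ if there is no fractional $t$-layout, and let $\mu^*=\min_t\mu_t$. A layout with $T=(1,\dots,t)$ is a fractional $t$-layout of the same cost. So Lemma~\ref{lem:degrees} gives $\mu^*\le\mu(f)$.

For $j>t$, let $a_j$ and $b_j$ be the least and the greatest value of $\max X_j$. Call the fractional layout \emph{sorted} if $b_l\le a_j$ whenever $t<j<l$.

\begin{lemma}\label{lem:sorted}
If $\mu_t<\infty$, then every fractional $t$-layout that minimizes $\sum_{j>t}j\,\E\max X_j$ among those of cost $\mu_t$ is sorted.
\end{lemma}

\begin{proof}
Suppose that $t<j<l$ and that $X_j$ and $X_l$ have values $X$ and $Y$ with $\max X<\max Y$. Since $f_j\ge f_l$, there is a set $W\subseteq X\setminus Y$ of size $f_j-f_l$. In the distribution of $X_j$, move a small probability $\eta$ from $X$ to $Y\cup W$. In that of $X_l$, move probability $\eta$ from $Y$ to $X\setminus W$. This preserves \eqref{eq:degree}. As $\max(Y\cup W)=\max Y$ and $\max(X\setminus W)\le\max X$, the cost does not increase. The sum in the statement changes by at most $\eta(j-l)(\max Y-\max X)<0$, a contradiction.
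\end{proof}

\begin{lemma}\label{lem:round}
We have $\mu(f)=\lceil\mu^*\rceil$.
\end{lemma}

\begin{proof}
Since $\mu(f)\ge\mu^*$ is an integer, it suffices to find a layout of cost at most $\mu^*+\frac12$. Take a sorted fractional $t$-layout of cost $\mu^*$. Let $\Gamma$ be the graph on $[n]$ whose edges are all pairs inside $[t]$ and all pairs $ij$ with $j>t$ and $i\le b_j$. Give the edge $ij$ the \emph{price} $\pi_{ij}=1$ if $j>t$ and $a_j<i\le b_j$, and give every other edge the price $0$. Put
\[
 K=\binom t2+\sum_{j>t}a_j-\frac12\sum_{i=1}^nf_i .
\]

Let $P$ be the polytope of vectors $y\in[0,1]^{E(\Gamma)}$ whose sum over the edges at each vertex $i$ is $f_i$. Setting $y_{ij}=\Prob(i\in X_j)$ for $j>t$ extends the given numbers $y_{ij}$ to a point of $P$. Since $\max X_j\ge a_j+|X_j\cap(a_j,b_j]|$, equation \eqref{eq:fcost} gives
\begin{equation}\label{eq:price}
 K+\pi\cdot y\le\mu^*.
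\end{equation}

Conversely, let $F$ be an $f$-factor of $\Gamma$, of total price $\pi(F)$. The intervals $(a_j,b_j]$ are pairwise disjoint, because the fractional layout is sorted. Obtain $T$ from $(1,\dots,t)$ by permuting each interval $(a_j,b_j]$ so that the neighbors of $j$ in $F$ come first. These permutations preserve every set $[a_j]$. Hence $j$ has height at most $a_j+|N_F(j)\cap(a_j,b_j]|$, and $(F,T)$ has cost at most $K+\pi(F)$.

Replace $y$ by a vertex of $P$ minimizing $\pi\cdot y$, so that \eqref{eq:price} still holds. It remains to find an $f$-factor $F$ of $\Gamma$ with $\pi(F)\le\pi\cdot y+\frac12$.

Consider the edges $e$ with $0<y_e<1$. No vertex of $\Gamma$ meets exactly one of them, and their incidence vectors are linearly independent. Hence they form vertex-disjoint odd cycles, and $y_e=\frac12$ on all of them. The number of these cycles is even, because $\sum_ey_e=\frac12\sum_if_i$ is an integer.

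Let $v$ lie on such a cycle $C$. To \emph{round up at $v$}, add $+\frac12$ and $-\frac12$ alternately along $C$, with $+\frac12$ on both edges at $v$. This makes $y$ integral on $C$, raises the degree of $v$ by one, and keeps the other degrees. Let $\gamma(v)\in\frac12\mathbb Z$ be the resulting change in price. The opposite change, \emph{rounding down at $v$}, lowers the degree of $v$ by one and changes the price by $-\gamma(v)$. For an edge $uv$ of $C$, the changes made by rounding up at $u$ and at $v$ cancel except on $uv$. Therefore
\begin{equation}\label{eq:gamma}
 \gamma(u)+\gamma(v)=\pi_{uv}.
\end{equation}

\begin{claim}\label{cl:cycle}
On $V(C)\cap[t]$, the function $\gamma$ takes the value $0$, or takes both of the values $\frac12$ and $-\frac12$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:cycle}]
The vertices outside $[t]$ are independent in $\Gamma$. So the vertices of $[t]$ cut $C$ into paths of length one or two, and an odd number of these paths have length one. By \eqref{eq:gamma}, the values of $\gamma$ at the ends of a path of length one are opposite, and those at the ends of a path of length two differ by at most $1$. Suppose that $\gamma$ has no zero on $V(C)\cap[t]$. Its sign changes an even number of times around $C$, so it changes across some path of length two. The values at the ends of that path must be $\frac12$ and $-\frac12$.
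\end{proof}

Assign to each cycle one of the two alternatives of Claim~\ref{cl:cycle} that it satisfies. Pair the cycles so that at most one pair is mixed. For each pair choose $u,v\in[t]$, one on each cycle, with $\gamma(u)+\gamma(v)=0$, or with $|\gamma(u)+\gamma(v)|=\frac12$ for the mixed pair. Then $uv$ is an edge of $\Gamma$ of price $0$, and $y_{uv}\in\{0,1\}$. If $y_{uv}=0$, change it to $1$ and round down at $u$ and at $v$. If $y_{uv}=1$, change it to $0$ and round up at $u$ and at $v$. All degrees are preserved, and the price changes by $\pm(\gamma(u)+\gamma(v))$. After all pairs have been treated, we have the required factor.
\end{proof}

We turn to the dual. For $g\in\mathbb R^t$, let $\theta_d(x)$ be the $d$th smallest of $g_1,\dots,g_x$, with $\theta_d(x)=+\infty$ if $d>x$. It is non-decreasing in $d$ and non-increasing in $x$. For $1\le d\le x\le t$, let
\[
 \phi_d(x)=x-d+\sum_{e=1}^d\theta_e(x).
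\]
The minimum of $c(X)+g(X)$ over the $d$-subsets $X$ of $[x]$ equals $\min_{z\le x}\phi_d(z)$. In particular, $\beta_j(g)=\min_{z<j}\phi_{f_j}(z)$. Put
\[
 \Delta_d(x)=\min\{1,\ 1+g_x-\theta_d(x-1)\}.
\]
Then $\Delta_d(x)=\phi_d(x)-\phi_d(x-1)$ for $x>d$, and $\Delta_d(x)=-\infty$ for $x\le d$. Moreover,
\begin{equation}\label{eq:mono}
 \Delta_e(x)\le\Delta_d(x)\ \text{ if }d\le e,\qquad
 \Delta_d(x)\le\Delta_d(x+1)\ \text{ if }g_x\le g_{x+1}.
\end{equation}

By \eqref{eq:degree}, the cost of a fractional $t$-layout equals
\begin{equation}\label{eq:lagrange}
 \sum_{i<j\le t}\bigl(1-y_{ij}+y_{ij}(g_i+g_j)\bigr)-\sum_{i\le t}f_ig_i+\sum_{j>t}\E\bigl(c(X_j)+g(X_j)\bigr).
\end{equation}
The minimum of \eqref{eq:lagrange} without the constraints \eqref{eq:degree} is
\[
 L_t(g)=\sum_{j\le t}\alpha_j(g)+\sum_{j>t}\min_{x\le t}\phi_{f_j}(x).
\]
Hence $L_t(g)\le\mu_t$. By linear programming duality, $\max_gL_t(g)=\mu_t$ when $\mu_t$ is finite.

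\begin{lemma}\label{lem:dual}
We have $L(g)\le\mu^*$ for all $g\in\mathbb R^n$, with equality for some $g\in(\frac12\mathbb Z)^n$.
\end{lemma}

\begin{proof}
For $j>t$ we have $\beta_j(g)\le\min_{x\le t}\phi_{f_j}(x)$. So $L(g)\le L_t(g_1,\dots,g_t)\le\mu_t$ for all $t$, which proves the inequality. To attain equality we first choose $t$ carefully.

\begin{claim}\label{cl:t}
For some $t$ with $1\le t<n$, there is a fractional $t$-layout of cost $\mu^*$ with $b_{t+1}\ge t-1$ and $b_j\le t-1$ for all $j\ge t+2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:t}]
Let $t$ be least with $\mu_t=\mu^*$, and take a sorted fractional $t$-layout of this cost. Since $f_n\ge1$, we have $t\ge1$. Suppose that no value of any $X_j$ contains $t$. Then $\sum_{i<t}y_{it}=f_t$, so there is a random $f_t$-subset $X_t$ of $[t-1]$ with $\Prob(i\in X_t)=y_{it}$. As $c(X_t)\le t-1-f_t=\sum_{i<t}(1-y_{it})$, we obtain $\mu_{t-1}\le\mu^*$, a contradiction. Hence $t<n$ and $b_{t+1}=t$.

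If $b_j<t$ for all $j\ge t+2$, we are done. Otherwise $t+2\le n$ and $b_{t+2}=a_{t+1}=t$. Replacing $X_{t+1}$ by the numbers $y_{i,t+1}=\Prob(i\in X_{t+1})$ then gives a fractional $(t+1)$-layout of the same cost. It has the stated properties with $t+1$ in place of $t$.
\end{proof}

Fix this $t$ and this fractional layout. Consider the following conditions on $g\in\mathbb R^t$, where $j>t$ and $X$ is any value of $X_j$ in (C2) and (C3).
\begin{enumerate}
\item[(C1)] For $i<l\le t$, we have $g_i+g_l\le1$ if $y_{il}>0$, and $g_i+g_l\ge1$ if $y_{il}<1$.
\item[(C2)] If $i\in X$ and $l\in[\max X]\setminus X$, then $g_i\le g_l$.
\item[(C3)] We have $\theta_{f_j}(x-1)\ge g_x+1$ for $x\le\max X$, and $\theta_{f_j}(x-1)\le g_x+1$ for $\max X<x\le t$.
\end{enumerate}
Comparison with \eqref{eq:lagrange} shows that $L_t(g)=\mu^*$ if and only if (C1) and (C2) hold and each such $\max X$ minimizes $\phi_{f_j}$. Condition (C3) says that $\Delta_{f_j}(x)\le0$ up to $\max X$ and $\Delta_{f_j}(x)\ge0$ afterwards. So (C1)--(C3) together imply $L_t(g)=\mu^*$.

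Let $g$ be a maximizer of $L_t$ of least Euclidean norm. It satisfies (C1) and (C2). Call $(d,z)$ an \emph{optimal pair} if $d=f_j$ for some $j>t$ and $z$ minimizes $\phi_d$ on $\{d,\dots,t\}$.

\begin{claim}\label{cl:descent}
If $g_x>g_{x+1}$, then there is an optimal pair $(e,x)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:descent}]
Suppose not. Decrease $g_x$ and increase $g_{x+1}$ by a small $\eta>0$. The new vector is a convex combination of $g$ and the vector obtained by interchanging these two coordinates. The sum $\sum_{i<j\le t}\min\{1,g_i+g_j\}$ and the numbers $\phi_d(z)$ with $z\ne x$ are concave in $g$ and invariant under the interchange, so they do not decrease. By assumption, each $\phi_{f_j}(x)$ with $j>t$ that is defined stays above the old minimum of $\phi_{f_j}$. Finally, $-\sum_if_ig_i$ changes by $\eta(f_x-f_{x+1})\ge0$. So the new vector is a maximizer of smaller norm, a contradiction.
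\end{proof}

\begin{claim}\label{cl:unimodal}
The vector $g$ satisfies \textup{(C3)}.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:unimodal}]
If $(d,z)$ and $(e,x)$ are optimal pairs with $d<e$ and $x<z$, then by \eqref{eq:mono},
\[
 0\ge\phi_d(z)-\phi_d(x)\ge\phi_e(z)-\phi_e(x)\ge0 .
\]
So $(d,x)$ and $(e,z)$ are optimal pairs too. We call this the exchange property.

Now let $(d,z)$ be any optimal pair. We show $\Delta_d(x)\le0$ for $x\le z$ by downward induction, the case $x=z$ being clear. Let $x<z$. If $g_x\le g_{x+1}$, then $\Delta_d(x)\le\Delta_d(x+1)\le0$. Otherwise Claim~\ref{cl:descent} gives an optimal pair $(e,x)$, and by the exchange property we may take $e\le d$. Then $\Delta_d(x)\le\Delta_e(x)\le0$.

Next we show $\Delta_d(x)\ge0$ for $z<x\le t$ by upward induction, the case $x=z+1$ being clear. Let $z<x<t$. If $g_x\le g_{x+1}$, then $\Delta_d(x+1)\ge\Delta_d(x)\ge0$. Otherwise there is an optimal pair $(e,x)$, and by the exchange property we may take $e\ge d$. Then $\Delta_d(x+1)\ge\Delta_e(x+1)\ge0$.

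Applying this to the optimal pairs $(f_j,\max X)$ gives (C3).
\end{proof}

\begin{claim}\label{cl:end}
If $t+2\le n$, then $\theta_{f_{t+1}}(t)+\theta_{f_{t+2}}(t)\le2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:end}]
Suppose not, and put $d=f_{t+1}$. Since $\theta_{f_{t+2}}(t)\le\theta_d(t)$, we have $\theta_d(t)>1$. Since $b_{t+2}<t$, condition (C3) gives $\theta_{f_{t+2}}(t)\le\theta_{f_{t+2}}(t-1)\le g_t+1$. Hence also $\theta_d(t)>1-g_t$.

By Claim~\ref{cl:t} and \eqref{eq:degree}, $\sum_{i<t}y_{it}\ge f_t-1\ge d-1$. So by (C1), at least $d-1$ indices $i<t$ have $g_i\le1-g_t$. It follows that $\theta_d(t)\le\max\{g_t,1-g_t\}$, and therefore $g_t\ge\theta_d(t)>1$. Thus at least $d-1$ coordinates of $g$ are negative, while at most $d-1$ coordinates are at most $1$. No coordinate lies in $[0,1]$.

Move every coordinate towards $0$ by the same amount, so small that none enters $[0,1]$. The order of the coordinates is unchanged. For two coordinates of the same sign, the difference is unchanged and the sum stays below $0$ or above $2$. For two coordinates of opposite signs, the sum is unchanged and the difference keeps its sign and stays larger than $1$ in absolute value. Hence (C1)--(C3) still hold, and we have a maximizer of smaller norm, a contradiction.
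\end{proof}

The map $\rho(a)=\frac12(\lfloor a\rfloor+\lceil a\rceil)$ is non-decreasing and satisfies $\rho(-a)=-\rho(a)$ and $\rho(a+1)=\rho(a)+1$. Applying it to every coordinate therefore preserves (C1)--(C3) and the inequality of Claim~\ref{cl:end}. From now on, $g\in(\frac12\mathbb Z)^t$ denotes the resulting vector, so that $L_t(g)=\mu^*$. Extend $g$ to $(\frac12\mathbb Z)^n$ by setting
\[
 g_j=1-\theta_{f_j}(j-1)\qquad(j=t+1,\dots,n)
\]
successively. These numbers are finite, since $f_j\le t$ for $j>t$.

Whenever $f_j<j$, let $X$ index the $f_j$ smallest of $g_1,\dots,g_{j-1}$. Then
\begin{equation}\label{eq:alpha}
 \alpha_j(g)\le\sum_{i\in X}(g_i+g_j)+(j-1-f_j)-f_jg_j=\phi_{f_j}(j-1),
\end{equation}
with equality if $g_j=1-\theta_{f_j}(j-1)$. We now evaluate the terms of $L(g)$.

\smallskip\noindent\textbf{Case 1:} $j\le t$. If $f_j\ge j$, then $\beta_j(g)=+\infty$. Otherwise, for $x<j$ we have $x\le t-1\le b_{t+1}$, so $\Delta_{f_j}(x)\le\Delta_{f_{t+1}}(x)\le0$ by \eqref{eq:mono} and (C3). Hence $\beta_j(g)=\phi_{f_j}(j-1)\ge\alpha_j(g)$ by \eqref{eq:alpha}. In both situations the $j$th term of $L(g)$ is $\alpha_j(g)$.

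\smallskip\noindent\textbf{Case 2:} $j>t$. Equality holds in \eqref{eq:alpha}, so $\alpha_j(g)\ge\beta_j(g)$. For $t<x<j$, Claim~\ref{cl:end} gives
\[
 \theta_{f_j}(x-1)-g_x=\theta_{f_j}(x-1)+\theta_{f_x}(x-1)-1\le\theta_{f_{t+2}}(t)+\theta_{f_{t+1}}(t)-1\le1,
\]
that is, $\Delta_{f_j}(x)\ge0$. So the $j$th term of $L(g)$ is $\beta_j(g)=\min_{x\le t}\phi_{f_j}(x)$.

\smallskip
Consequently $L(g)=L_t(g_1,\dots,g_t)=\mu^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The formula follows from Lemmas~\ref{lem:layout}, \ref{lem:round} and~\ref{lem:dual}.

For the algorithm, fix $t$. Replace each $X_j$ by variables $\xi_{jx}$ and $z_{ijx}$, where $1\le i\le x\le t$, subject to
\[
 0\le z_{ijx}\le\xi_{jx},\qquad \sum_x\xi_{jx}=1,\qquad \sum_{i\le x}z_{ijx}=f_j\xi_{jx}.
\]
In \eqref{eq:degree} and on the right of \eqref{eq:fcost}, write $\sum_xz_{ijx}$ for $\Prob(i\in X_j)$ and $\sum_xx\xi_{jx}$ for $\E\max X_j$. This is a linear program of size polynomial in $n$.

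A fractional $t$-layout gives a solution of the same cost, with $\xi_{jx}=\Prob(\max X_j=x)$ and $z_{ijx}=\Prob(i\in X_j,\ \max X_j=x)$. Conversely, given a solution, choose $x$ with probability $\xi_{jx}$, and then choose an $f_j$-subset $X_j$ of $[x]$ containing each $i$ with probability $z_{ijx}/\xi_{jx}$. This gives a fractional $t$-layout of no larger cost. Hence the optimum is $\mu_t$, and at an optimal solution $(\xi_{jx})_x$ is the distribution of $\max X_j$.

Solving these programs for all $t$ gives $\mu^*$, and hence $m(f)$. The secondary minimization in Lemma~\ref{lem:sorted} is another linear program, which yields the numbers $a_j$ and $b_j$. One more linear program gives an optimal vertex of $P$. The rounding in Lemma~\ref{lem:round} then produces an optimal layout $(F,T)$, and $G(F,T)$ is $f$-extremal.
\end{proof}

\begin{example}\label{ex:ceiling}
Let $f=(6,6,6,4,4,4,4,4,4)$ and $g=(\frac12,\frac12,\frac12,1,0,0,0,0,0)$. The terms of $L(g)$ are $-3,-2,-1,-1$, followed by five terms $\frac52$. So $L(g)=\frac{11}2$.

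A fractional $5$-layout of cost $\frac{11}2$ is given by $y_{12}=y_{13}=y_{23}=y_{45}=\frac12$, by $y_{i4}=0$ and $y_{i5}=1$ for $i\le3$, by $X_7=X_8=X_9=[4]$, and by letting $X_6$ be $[4]$ or $\{1,2,3,5\}$ with equal probability. Hence $\max L=\frac{11}2$ and $m(f)=36-6=30$.
\end{example}

\section{Proof of Theorem~\ref{thm:structure}}
\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:layout}, $G=G(F,T)$ for an optimal layout with $T=(u_1,\dots,u_t)$ and $t<n$. Let $s\notin T$ have the least height $x$. Then $X_s=[x]$. Otherwise we could permute $u_1,\dots,u_x$ so that the neighbors of $s$ in $F$ come first. This would lower the height of $s$ and raise no other height, contrary to optimality. In particular, $f_s=x$.

The same argument applies to the optimal layout given by Lemma~\ref{lem:degrees}, in which the vertex $n$ has the least height $x$. Therefore $f_s=x=f_n$.

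Since $X_s=[x]$, no hole contains $s$, so $s$ is universal in $G$. Each of $u_1,\dots,u_x$ is universal in the host, so all its edges in $G$ belong to $F$. Every other vertex $v\ne s$ is joined to $s$ by an edge of $G$ outside $F$, so $d_G(v)>f_v$. Finally, $d_G(s)=n-1>f_s$. Hence the vertices with $d_G(v)=f_v$ are exactly those of $N_F(s)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}
Let $f_i=k$ for all $i$. Put $\varepsilon=0$ if $r\le k$, and $\varepsilon=\frac12$ if $r>k$. Thus $p=q+2\varepsilon$. Expanding the definition of $h(n,k)$ in the two cases gives
\begin{equation}\label{eq:h}
 h(n,k)=\binom{n-kp}2+k^2\binom{q+1}2+\varepsilon kn .
\end{equation}
Volkmann's construction \cite{Volkmann} (see also \cite[Example~3.3]{Yang}), or Hetyei's when $k=1$, shows that $m(n,k)\ge h(n,k)$. We do not assume the reverse inequality.

Let $I_\ell=\{(\ell-1)k+1,\dots,\ell k\}$ for $\ell\ge1$, and let $I_0=\emptyset$. Define
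\[
 \lambda=k(q+\varepsilon),\qquad g_i=\varepsilon+\max\{0,\ q+1-\lceil i/k\rceil\}\quad(i\in[n]).
\]

\begin{lemma}\label{lem:stair}
Every $k$-subset $X$ of $[n]$ satisfies $c(X)+g(X)\ge\lambda$. If equality holds, then for some $\ell\le q+1$ we have $X\subseteq I_{\ell-1}\cup I_\ell$, and $X\cap I_\ell$ is a nonempty initial segment of $I_\ell$.
\end{lemma}

\begin{proof}
Let $\ell=\min\{q+1,\lceil\max X/k\rceil\}$, and write $\max X=(\ell-1)k+b$ with $b\ge1$. At least $k-b$ elements $i$ of $X$ precede $I_\ell$. Each of them has $g_i\ge\varepsilon+q+2-\ell$, with equality only if $i\in I_{\ell-1}$. The other elements of $X$ have $g_i=\varepsilon+q+1-\ell$. Hence
\[
 c(X)+g(X)\ge(\ell-2)k+b+k(\varepsilon+q+1-\ell)+(k-b)=\lambda .
\]
Equality requires that exactly $k-b$ elements precede $I_\ell$ and that they all lie in $I_{\ell-1}$. Then $b\le k$, and the other $b$ elements are the first $b$ elements of $I_\ell$.
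\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Consider any layout. Since $f$ is constant, we may rename the vertices so that $T=(1,\dots,t)$. By \eqref{eq:lagrange} and Lemma~\ref{lem:stair}, its cost is at least
\begin{equation}\label{eq:regular}
 \sum_{j\le t}\alpha_j(g)+(n-t)\lambda .
\end{equation}
For $j\le kp$ we have $\alpha_j(g)=j-1-kg_j<\lambda$. For $j>kp$ we have $\alpha_j(g)=\lambda$ if $r\le k$, and $\alpha_j(g)=\lambda+(j-1-kp)$ if $r>k$. So \eqref{eq:regular} is at least
\[
 \binom{kp}2-k^2\binom{q+1}2-\varepsilon k^2p+(n-kp)k(p-\varepsilon)=\binom n2-h(n,k),
\]
where we used \eqref{eq:h}. Equality requires $t\ge kp$, and also $t\le kp+1$ if $r>k$. By Lemma~\ref{lem:layout}, this proves $m(n,k)=h(n,k)$ again.

\medskip\noindent\textbf{Necessity.}
Let $G=G(F,T)$ be extremal, with $T=(1,\dots,t)$. All the estimates above are then equalities. Thus each $X_s$ has the form described in Lemma~\ref{lem:stair}. Also, for distinct $i,j\in T$,
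\begin{equation}\label{eq:pairs}
 ij\in E(F)\ \text{ if }g_i+g_j<1,\qquad ij\notin E(F)\ \text{ if }g_i+g_j>1 .
\end{equation}
If $r>k$ and $t=kp+1$, then no $X_s$ contains $t$. Removing $t$ from $T$ gives a layout with no new hole, and hence, by optimality, with the same holes. So we may assume that $t=kp$ when $r>k$.

Let $A_\ell=I_\ell$ for $\ell\le p$, and let $A=[kp]$. For $\ell\le q$, let $B_\ell$ consist of the vertices outside $T$ whose height lies in $I_\ell$. Let $B_{q+1}$ consist of all remaining vertices outside $A$.

Lemma~\ref{lem:stair} gives (F2), and it gives (F1) for the edges with an end outside $T$. By \eqref{eq:pairs}, an edge of $F$ inside $T$ lies in $A_{q+1}$ if $r>k$. If $r\le k$, it lies in $T\setminus A$ or joins $T\setminus A$ to $A_q$, and $T\setminus A\subseteq B_{q+1}$. This proves (F1). If $r\le k$, then $T\setminus A$ is a clique of $F$ by \eqref{eq:pairs}. The other vertices of $B_{q+1}$ are independent in $F$, and their neighborhoods in this clique are initial segments. This proves (F3).

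The holes are therefore exactly the pairs outside $F$ that lie inside $A$ or join some $B_\ell$ to some $A_{\ell'}$ with $\ell'<\ell$. Hence $G\in\mathcal G(n,k)$.

\medskip\noindent\textbf{Sufficiency.}
Let $G\in\mathcal G(n,k)$ be built from $F$. By (F2), we can order each $A_\ell$ so that the sets $N_F(v)\cap A_\ell$ with $v\in B_\ell$ are initial segments. Let $T$ list $A_1,\dots,A_p$ in turn. If $r\le k$, append the clique of the threshold graph $F[Z]$, ordered so that the neighborhoods of the other vertices of $Z$ in it are initial segments.

By (F1), $(F,T)$ is a layout. Each hole is a pair outside $F$ that lies inside $A_1\cup\dots\cup A_p$ or joins some $B_\ell$ to some $A_{\ell'}$ with $\ell'<\ell$. No such pair is an edge of $G$. So $F\subseteq G\subseteq G(F,T)$, and $F$ is the only $k$-factor of $G$ by Lemma~\ref{lem:layout}.

It remains to count the edges. The set $B=B_1\cup\dots\cup B_{q+1}$ is a clique of $G$ of size $n-kp$. For $\ell\le q$, summing the degrees in $F$ over $A_1\cup\dots\cup A_\ell$ gives
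\[
 k^2\ell=k\,|B_1\cup\dots\cup B_\ell|+e_F(A_\ell,B_{\ell+1}).
\]
The right side is the number of edges of $G$ meeting $A_\ell$. If $r>k$, summing over $A_1\cup\dots\cup A_p$ gives $k^2p=k|B|+2e_F(A_p)$. The number of edges of $G$ meeting $A_p$ is then $k|B|+e_F(A_p)=kn/2$. No edge joins two different sets $A_\ell$, so
\[
 |E(G)|=\binom{n-kp}2+\sum_{\ell=1}^qk^2\ell+\varepsilon kn=h(n,k)=m(n,k).
\]
Hence $G$ is extremal.
\end{proof}

\end{document}
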